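\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\T}{\mathscr T}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
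\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Miyaoka--Yau inequality for non-minimal pairs]
{Orbifold slope bounds and Miyaoka--Yau inequality for non-minimal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using conic Monge--Amp\`ere equations on Fujita approximations, we bound the
degrees of subsheaves of the orbifold cotangent sheaf of a log canonical pair
whose adjoint divisor is only pseudoeffective. We deduce a Miyaoka--Yau
inequality with no minimality assumption, valid for generalized pairs and
mixed polarizations. It has two correction terms, which vanish for
canonically polarized minimal pairs and are both necessary in general.
We also determine exactly when the uncorrected inequality survives.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

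One of the first consequences of the existence of K\"ahler--Einstein metrics
was Yau's theorem \cite{Yau77} that a projective $n$-fold with ample canonical
bundle satisfies
\begin{equation}\label{eq:Yau}
\bigl(2(n+1)c_2(X)-n\,c_1^2(X)\bigr)\cdot K_X^{n-2}\geq 0 .
\end{equation}
Guenancia and Taji \cite[Thm.~B]{GT} extended it to minimal pairs. Let $(X,D)$
be a dlt pair with standard coefficients and $\Q$-Cartier boundary components,
such that $K_X+D$ is nef of numerical dimension $\nu$. They proved that, for
$H$ ample,
\begin{equation}\label{eq:GT}
\bigl(2(n+1)c_2(X,D)-n\,c_1^2(X,D)\bigr)\cdot (K_X+D)^{i}\cdot H^{n-2-i}\geq 0,
\qquad i=\min(\nu,n-2).
\end{equation}

On surfaces, minimality is known to be unnecessary \cite{Miy84,Lan03}.
The aim of this paper is to remove it in every dimension. The simplest of
our results uses the positive products $\langle L^p\rangle$ of
\cite{BDPP,BFJ}, which are the usual powers when $L$ is nef. We work over
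$\mathbb C$ in dimension $n\geq2$. Divisors have rational coefficients,
except for those produced by Zariski decompositions.

\begin{bigthm}\label{thm:A}
\textup{\textbf{(The Miyaoka--Yau inequality for pseudoeffective pairs)}}

\noindent
Let $(X,D)$ be a projective log smooth pair with coefficients in $[0,1]$ such
that $L=K_X+D$ is pseudoeffective. Then
\[
\bigl(2(n+1)c_2(X,D)-n\,c_1^2(X,D)\bigr)\cdot\langle L^{n-2}\rangle
\ \geq\ \frac1n\bigl(\vol(L)-L^2\cdot\langle L^{n-2}\rangle\bigr)\ \geq\ 0 .
\]
\end{bigthm}

The main theorem allows singularities and many more polarizations. We state it
for a generalized pair $(X,D+M)$ with nef part $M$
(Definition~\ref{def:gen}); ordinary pairs are the case $M=0$. Put
\[
L=K_X+D+M,\qquad c_2(X,D+M)=c_2(X,D)+L\cdot M .
\]
This is the logarithmic Chern class one would get if $M$ were a smooth
transverse boundary divisor. For $L$ pseudoeffective, let $N_\sigma(L)$ be the
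negative part of its divisorial Zariski decomposition \cite{Nak}, computed on a
resolution and pushed forward. If $\Theta$ is a product of $n-2$ nef divisors,
we set
\[
\vol_\Theta(L)=\max\bigl\{(L-\Gamma)^2\cdot\Theta \;:\;
\Gamma \text{ a real divisor},\ 0\leq\Gamma\leq N_\sigma(L)\bigr\}.
\]
This number plays the role of the volume of $L$ on a surface of class
$\Theta$. It is at least $L^2\cdot\Theta$, with equality if $L$ is nef or
merely movable.

\begin{bigthm}\label{thm:B}
\textup{\textbf{(The Miyaoka--Yau inequality without minimality)}}

\noindent
Let $(X,D+M)$ be a projective generalized pair of dimension $n$. Assume that
\begin{enumerate}
\item[$(i)$] $(X,D+M)$ is log canonical;
\item[$(ii)$] $(X,D)$ is an orbifold in codimension two
(Definition~\ref{def:orb});
\item[$(iii)$] $L=K_X+D+M$ is pseudoeffective.
\end{enumerate}
Let $2\leq k\leq n$, and let $P,H_1,\dots,H_{n-k}$ be nef $\Q$-Cartier divisors
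such that $L-P$ is pseudoeffective. Set $\Theta=P^{k-2}H_1\cdots H_{n-k}$ and
$v=\vol_\Theta(L)$. Then
\begin{equation}\label{eq:main}
\bigl(2(k+1)c_2(X,D+M)-kL^2\bigr)\cdot\Theta\ \geq\
\frac{k+1-n}{n}\bigl(v-L^2\cdot\Theta\bigr)
-\frac{k-2}{3v}\Bigl(v-\frac{k+1}{k}P^2\cdot\Theta\Bigr)_+^2 .
\end{equation}
Here $x_+=\max(x,0)$, and the last term is zero if $v=0$.
\end{bigthm}

\subsection*{A few remarks about Theorem~\ref{thm:B}}

$(a)$ If $L$ is nef and $P=L$, the right-hand side vanishes. Taking $M=0$ and
$k=i+2$ gives \eqref{eq:GT}: either $k=n$, or $L^{i+2}\equiv0$ and both
inequalities say that $c_2(X,D)\cdot\Theta\geq0$. Assumption $(ii)$ is there to
define $c_2(X,D)$. It holds for dlt pairs with standard coefficients and for
log smooth pairs.

$(b)$ The freedom in $P$ gives new information even when $L$ is nef. The
analogue of \eqref{eq:Yau} then holds against $P^{n-2}$ for every nef $P$ such
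that $L-P$ is pseudoeffective and $(n+1)P^n\geq nL^2\cdot P^{n-2}$.

$(c)$ As $P^2\cdot\Theta\leq v$, inequality \eqref{eq:main} has the linear
consequence
\[
\bigl(3c_2(X,D+M)-L^2\bigr)\cdot\Theta\ \geq\ \frac{k-2}{2(k+1)}P^2\cdot\Theta
-\frac{n-3}{2n}\bigl(v-L^2\cdot\Theta\bigr).
\]
For minimal varieties and $k=n$, this interpolates between Miyaoka's
inequality \cite{Miy87}, when $P$ is small, and Yau's, when $P=K_X$.

$(d)$ Because $M$ is allowed, the theorem applies to uniruled varieties too.
The case $M=-K_X$ is the inequality $c_2\geq0$ for nef anticanonical class
\cite{Ou,IJZ26}.

$(e)$ The coefficient of the first correction term is optimal for $k=2$ and for
$k=n$. That of the second is optimal for every $k$; see \S\ref{ss:sharp}.
We do not know whether the threshold $(k+1)/k$ is optimal, and we do not
classify the equality cases.

\medskip

The proof of \eqref{eq:GT} rests on the semistability of the orbifold tangent
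sheaf, which fails for the polarizations considered here. The next theorem
replaces it. Let $(X,D=\sum d_iD_i)$ be log smooth and let
$\F\subset\Omega^1_X$ be saturated. Let $I$ be the set of those $i$ for which
$\F$ contains the conormal line of $D_i$ at its general point. The orbifold
first Chern class of $\F$ is
\[
c_1(\F,D)=c_1(\F)+D_I,\qquad D_I=\sum_{i\in I}d_iD_i .
\]

\begin{bigthm}\label{thm:C}
\textup{\textbf{(Slope bounds for the orbifold cotangent sheaf)}}

\noindent
Let $(X,D)$ be a projective log smooth pair with coefficients in $[0,1]$. Let
$M$ and $P$ be nef, put $L=K_X+D+M$, and assume that $L-P$ is pseudoeffective.
If $\F\subset\Omega_X^1$ is saturated of rank $r$, then $L-c_1(\F,D)$ is
pseudoeffective, and its positive part $B=P_\sigma(L-c_1(\F,D))$ satisfies
\[
B\cdot P^{k-1}\cdot H_1\cdots H_{n-k}\ \geq\
\Bigl(1-\frac rk\Bigr)P^k\cdot H_1\cdots H_{n-k}
\]
for all $1\leq k\leq n$ and all nef divisors $H_1,\dots,H_{n-k}$.
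\end{bigthm}

The pseudoeffectivity is due to Campana and P\u aun \cite{CP}. When $M=0$,
$P=L$ and $k=n$, the inequality implies semistability. To prove it, we first
treat a model case in which $L-c_1(\F,D)$ is nef, by a quantitative form of
Bogomolov's vanishing theorem. In general this class has a base locus. The main
point, Theorem~\ref{thm:int}, is that the twisted $r$-form defining $\F$
vanishes enough along that locus to absorb it. Theorem~\ref{thm:B} needs the
bound for $B$ itself, because we measure slopes with a divisor that is larger
than $P$ and in general not nef.

\subsection*{Application to the uncorrected inequality}

One would like to keep the inequalities of the minimal case unchanged, replacing
powers by positive products. We can say exactly when this is possible.

\begin{bigcor}\label{cor:D}
Fix $2\leq k\leq n$. The inequality
\[
\bigl(2(k+1)c_2(X,D)-k\,c_1^2(X,D)\bigr)\cdot\langle (K_X+D)^{k-2}\rangle
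\cdot H^{n-k}\geq0
\]
holds for all $n$-dimensional pairs as in Theorem~\ref{thm:A} and all ample $H$
if and only if $k=n$ or $n=3$. Moreover, \eqref{eq:GT} fails for a log smooth
threefold pair with $K_X+D$ effective of numerical dimension zero.
\end{bigcor}

\subsection*{Structure of the paper}
\mbox{}

$\bullet$ Section~\ref{s:prelim} introduces the orbifold cotangent sheaf and
the intersection form attached to $\Theta$.

$\bullet$ Section~\ref{s:bog} turns slope bounds into Chern class inequalities.

$\bullet$ Section~\ref{s:slope} is the analytic part and proves
Theorem~\ref{thm:C}.

$\bullet$ Section~\ref{s:MY} proves Theorems~\ref{thm:B} and~\ref{thm:A} and
gives the examples behind Corollary~\ref{cor:D}.

\subsection*{Previously known results}
\mbox{}

$\cdot$ In the minimal case, \eqref{eq:Yau} is also known for klt varieties and
standard klt pairs of general type \cite{GKPT,CGG}, and for K\"ahler klt spaces
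\cite{ZZZ,IJZ26}. M\"uller \cite{Mul} obtained constants depending on the
numerical dimension, for polarizations near $K_X$. Semistability properties for
mixed polarizations are the subject of a question of Langer
\cite[Question~5.4]{Lan02}, studied in \cite{Mul}.

$\cdot$ For $n=2$, the first correction term in \eqref{eq:main} is the one found
by Miyaoka \cite{Miy84}. For $k=2$, Lu and Miyaoka \cite{LM} treated
non-uniruled varieties, with an error term in dimension at least four. The idea
of using the Zariski decomposition on a surface section comes from these
papers. See \cite{RT} for movable canonical divisors.

$\cdot$ The closest result is that of Iwai, Jinnouchi and Zhang \cite{IJZ25}.
They proved \eqref{eq:Yau} against $\langle K_X^{n-2}\rangle$ for klt varieties
with $K_X$ big. In the log smooth setting, Theorem~\ref{thm:A} removes bigness,
allows a boundary and adds a remainder term.

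$\cdot$ The use of Higgs sheaves is due to Simpson \cite{Sim}. Langer
\cite{Lan02} applied it to subsheaves of the cotangent sheaf. The Bochner
argument with regularized metrics goes back to Enoki \cite{Eno}, and its conic
form is that of \cite[\S4]{GT}.

\section{Preliminaries on orbifold sheaves and Chern classes}\label{s:prelim}

\subsection{Pairs and charts}

\begin{defin}[Generalized pairs, \cite{BZ}]\label{def:gen}
A generalized pair $(X,D+M)$ consists of a normal projective variety $X$, a
divisor $D$ with coefficients in $[0,1]$, a log resolution $\pi:\wt X\to X$ of
$(X,D)$ and a nef divisor $\wt M$ on $\wt X$. We put $M=\pi_*\wt M$ and require
$L=K_X+D+M$ to be $\Q$-Cartier. Let $\wt D$ be the strict transform of $D$ plus
the reduced exceptional divisor. The pair is \emph{log canonical} if
$K_{\wt X}+\wt D+\wt M\geq\pi^*L$.
\end{defin}

\begin{defin}[Orbifolds in codimension two]\label{def:orb}
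A \emph{chart} of $(X,D)$ is a dominant quasi-finite morphism $p:U\to X$ such
that $K_U+D_U=p^*(K_X+D)$ for a log smooth pair $(U,D_U)$ with coefficients in
$[0,1]$. We call $(X,D)$ an \emph{orbifold in codimension two} if finitely many
charts cover an open set $X^\circ$ whose complement has codimension at least
three.
\end{defin}

\begin{example}
A dlt pair with standard coefficients has this property. Outside a set of
codimension three it is locally snc or plt. In the plt case, the local index-one
cover is a crepant plt pair with reduced boundary. Such a pair has charts in
codimension two by \cite[\S9]{GKKP}; see \cite[\S2.3]{GT}.
\end{example}

\subsection{The orbifold cotangent sheaf}\label{ss:cover}

Let $(X,D)$ be an orbifold in codimension two. After refining the charts, we may
write $D_U=\sum d_i\{z_i=0\}$ in local coordinates. Let $Y$ be the
normalization of $X$ in a finite Galois extension of $\mathbb C(X)$ containing
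the function fields of the charts and all the functions $z_i^{d_i}$. Over
$X^\circ$, the map $Y\to X$ factors locally through the charts, and the forms
$z_i^{-d_i}dz_i$ generate a locally free sheaf. These sheaves glue, since $Y$ is
normal and they agree in codimension one.

Let $W\to Y$ be an equivariant resolution and $g:W\to X$ the induced map. We
choose $W$ so that $g^{-1}(\Supp D)$ lies in an invariant snc divisor $\Sigma$.
The pull-back of the above sheaf extends to an invariant coherent subsheaf
\[
\E\subset\Omega^1_W(\log\Sigma),
\]
with $c_1(\E)=g^*(K_X+D)$ over $X^\circ$. For a product $\Theta$ of $n-2$
$\Q$-Cartier divisors we put
\[
c_2(X,D)\cdot\Theta=\frac1{\deg g}\,c_2(\E)\cdot g^*\Theta .
\]
The class $g^*\Theta$ vanishes on cycles lying over $X\setminus X^\circ$, and
any two covers are dominated by a third. So this number does not depend on the
choices. Passing to a common cover also shows that it is the class used in
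\eqref{eq:GT}.

By Galois descent, an invariant saturated subsheaf $\F\subset\E$ comes
generically from a saturated subsheaf $\wt\F\subset\Omega^1_{\wt X}$. We have
\begin{equation}\label{eq:c1}
\frac1{\deg g}\,g_*c_1(\F)=\pi_*c_1(\wt\F,\wt D).
\end{equation}
To see this, write a generator of $\det\wt\F$ as $dz\wedge u_1+u_2$ at a general
point of $D_i=\{z=0\}$, where $u_1,u_2$ do not involve $dz$. In the frame
$z^{-d_i}dz,dz_2,\dots,dz_n$, it vanishes to order $d_i$ if $z$ divides $u_2$,
and to order $0$ otherwise.

\subsection{Intersection numbers along $\Theta$}

Fix a product $\Theta$ of $n-2$ nef divisors on $X$. Taking norms from the
charts shows that $X^\circ$ is $\Q$-factorial. Hence a Weil divisor on $X$ has
a pull-back to $W$, up to divisors lying over $X\setminus X^\circ$. We omit
pull-backs from the notation. In Sections~\ref{s:bog} and~\ref{s:MY} we write,
for divisors $a,b$ and a coherent sheaf $\F$ on $W$,
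\[
a\cdot b=\frac{a\,b\,\Theta}{\deg g},\qquad a^2=a\cdot a,\qquad
q(\F)=\frac{\bigl(c_1^2(\F)-2c_2(\F)\bigr)\,\Theta}{\deg g}.
\]
By the Hodge index theorem, this pairing has at most one positive eigenvalue.
Distinct prime divisors pair nonnegatively. The function $q$ is additive in
exact sequences, and $q(\F)\leq q(\F^{**})=q(\F^*)$ for $\F$ torsion-free.

\begin{defin}
A divisor $\alpha$ is \emph{$\Theta$-nef} if $\alpha\cdot\Gamma\geq0$ for every
prime divisor $\Gamma$. A \emph{polarization} is a rational $\Theta$-nef divisor
with $\alpha^2>0$. We then set $\deg_\alpha\F=c_1(\F)\cdot\alpha$, and define
slopes and Harder--Narasimhan filtrations with this degree.
\end{defin}

Movable divisors on $\wt X$ push forward to $\Theta$-nef divisors on $X$, and
$\Theta$-nef divisors on $X$ remain so on $W$. If a polarization exists, then
all ample divisors on $W$ are polarizations. By the Hodge index theorem, rational
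convex combinations of polarizations are polarizations.

\section{Bogomolov inequalities under change of polarization}\label{s:bog}

In this section all sheaves are torsion-free sheaves on $W$. We will use the
following finiteness property. Let $\gamma_1,\dots,\gamma_m$ be rational curve
classes that are nonnegative on effective divisors. As $\F'$ runs over the
subsheaves of given rank of a fixed sheaf, the vectors $(c_1(\F')\gamma_i)_i$
lie in a lattice and are bounded above in each coordinate. By Dickson's lemma,
finitely many of them dominate all the others. So upper bounds for degrees, with
respect to all nonnegative combinations of the $\gamma_i$, can be tested on
finitely many subsheaves.

The first two lemmas are classical for ample polarizations. The reduction to
that case is in the spirit of \cite{Lan04}.

\begin{lemma}\label{lem:BG}
Let $\alpha$ be a polarization, $\F$ a sheaf of rank $r\geq1$, and
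$e\in\{0,1\}$. If $e=1$, assume that $\F\subset\Omega^1_W(\log\Sigma)$.
Suppose that
\begin{equation}\label{eq:ss}
\frac{\deg_\alpha\F'}{\rk\F'+e}\leq\frac{\deg_\alpha\F}{r+e}
\qquad\text{for all }\F'\subset\F\text{ with }\rk\F'+e>0.
\end{equation}
Then
\[
q(\F)\leq \frac{c_1(\F)^2}{r+e}\leq\frac{(\deg_\alpha\F)^2}{(r+e)\,\alpha^2}.
\]
\end{lemma}

\begin{proof}
The second inequality is the Hodge index theorem. We prove the first by
induction on $r+e$. Suppose that equality holds in \eqref{eq:ss} for some $\F'$
of rank $r'<r$, which we may take saturated. Then $\F'$ is zero or satisfies the
hypothesis, and $\F/\F'$ is semistable of slope $\deg_\alpha\F/(r+e)$. By
induction and the Hodge index theorem,
\[
q(\F)\leq\frac{c_1(\F')^2}{r'+e}+\frac{c_1(\F/\F')^2}{r-r'}
\leq\frac{c_1(\F)^2}{r+e}.
\]

Otherwise, move $\alpha$ along a segment towards an ample divisor. By
finiteness, either such an equality first occurs at a rational point, and we are
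done, or all the inequalities stay strict. In the latter case we may assume that
$\alpha$ is ample. They also stay strict after a small perturbation of the
factors of $\Theta$. By continuity we may assume that these factors are ample
on $W$.

Let $S$ be a general complete intersection surface of high multiples of the
factors. By the Mehta--Ramanathan theorem for multipolarizations
\cite[\S5]{Lan04}, the Harder--Narasimhan filtration of $\F$ restricts to that
of $\F|_S$. So \eqref{eq:ss} holds on $S$. If $e=0$, Bogomolov's inequality
concludes.

If $e=1$, give $\F|_S\oplus\cO_S$ the logarithmic Higgs field defined by
$\F|_S\to\Omega^1_S(\log\Sigma|_S)$. A Higgs subsheaf that meets $\cO_S$ does not
destabilize, by \eqref{eq:ss}. A nonzero one that does not meet $\cO_S$ embeds in
the kernel of this map, hence in the conormal bundle of $S$. Its degree is then
negative, while $\deg_\alpha\F\geq0$. Thus the Higgs sheaf is semistable. A
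semistable logarithmic Higgs sheaf of rank $m$ on a smooth projective surface
satisfies $2mc_2\geq(m-1)c_1^2$ \cite{Sim,Moc,Lan15}. With $m=r+1$, this is
the assertion.
\end{proof}

\begin{lemma}\label{lem:rk1}
If $\F\subset\Omega^1_W(\log\Sigma)$ has rank one and positive degree for some
polarization, then $q(\F)\leq0$.
\end{lemma}

\begin{proof}
We have $q(\F)\leq c_1(\F)^2$. Suppose that $c_1(\F)^2>0$. Then $\F$ has positive
degree for every polarization. Perturb the factors of $\Theta$ to ample divisors
and restrict to a general complete intersection surface $S$. We obtain a big
invertible subsheaf of $\Omega^1_S(\log\Sigma|_S)$, contrary to the
Bogomolov--Sommese vanishing theorem.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\alpha,\alpha'$ be polarizations. If
$\mu_{\max,\alpha}(\F)\leq0\leq\mu_{\min,\alpha'}(\F)$, then $q(\F)\leq0$.
\end{lemma}

\begin{proof}
On the segment from $\alpha$ to $\alpha'$, the maximal slope of $\F$ is the
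maximum of finitely many rational affine functions. So it vanishes at a rational
point $\alpha''$. The maximal $\alpha''$-destabilizing subsheaf $\F_1$ has
$q(\F_1)\leq0$ by Lemma~\ref{lem:BG}. The quotient $\F/\F_1$ is zero or satisfies
the hypothesis for $(\alpha'',\alpha')$. We conclude by induction on the rank.
\end{proof}

\begin{propo}\label{prop:pos}
Let $Z$ be a polarization, $k\geq2$ an integer and $0\leq x\leq\frac k{k+1}$.
Let $\E'\subset\Omega^1_W(\log\Sigma)$, and assume that each term $\F$ of its
Harder--Narasimhan filtration satisfies
\[
\deg_Z\F\leq Z^2\Bigl(1-x\bigl(1-\tfrac{\rk\F}k\bigr)_+\Bigr).
\]
Let $\F^+$ be the largest term all of whose slopes are positive. Then
\[
q(\F^+)\leq\frac{Z^2}{k+1}
\Bigl(1+\frac{k-2}{3}\bigl(1-\tfrac{k+1}kx\bigr)^2\Bigr).
\]
\end{propo}

\begin{proof}
We may assume that $\F^+\neq0$. Choose a term $\F$ maximizing
$\deg_Z\F/(\rk\F+1)$. It is nonzero, lies in $\F^+$, and satisfies \eqref{eq:ss}
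with $e=1$. List this maximum $\rk\F+1$ times, then the slopes of $\F^+/\F$ with
multiplicities, then zeros. Dividing by $Z^2$, we get a sequence
$y_1\geq y_2\geq\dots\geq0$. Lemma~\ref{lem:BG} gives
\begin{equation}\label{eq:y}
q(\F^+)\leq Z^2\sum y_j^2 .
\end{equation}

The function $\Phi(j)=\min\{1,\,1-x+(j-1)x/k\}$ is concave and nondecreasing, and
$\Phi(0)\geq0$. The hypothesis says that $y_1+\dots+y_j\leq\Phi(j)$ at the
vertices of the polygon of partial sums. Hence this holds for all $j$.

If $\rk\F\geq2$, then $y_1=y_2=y_3$. If $\rk\F=1$, Lemma~\ref{lem:rk1} allows us
to omit $y_1^2+y_2^2$ from \eqref{eq:y}. So \eqref{eq:y} remains true when
$y_1,y_2,y_3$ are replaced by their mean, and we make this replacement. In both
cases the partial sums of $(y_j)$ are now bounded by those of the sequence
\[
z_1=z_2=z_3=\tfrac13\Phi(3),\qquad z_4=\dots=z_{k+1}=\tfrac xk,\qquad
z_j=0\quad(j>k+1).
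\]
Summation by parts gives $\sum y_j^2\leq\sum y_jz_j$. By Cauchy--Schwarz,
\[
\sum y_j^2\leq\sum z_j^2
=\frac13\Bigl(1-\frac{k-2}kx\Bigr)^2+\frac{k-2}{k^2}x^2
=\frac1{k+1}\Bigl(1+\frac{k-2}{3}\bigl(1-\tfrac{k+1}kx\bigr)^2\Bigr).\qedhere
\]
\end{proof}

\section{Slope bounds for the orbifold cotangent sheaf}\label{s:slope}

In this section, intersection numbers have their usual meaning. A \emph{weight}
on a $\Q$-line bundle is the system of local potentials of a possibly singular
hermitian metric. An effective divisor $\Gamma$ carries the weight
$\ell_\Gamma=\log|s_\Gamma|^2$, and $dd^c$ is normalized by
$dd^c\ell_\Gamma=[\Gamma]$. The exponential of a weight on the canonical bundle
is a measure.

\subsection{Twisted forms and Fujita approximations}

The first lemma is the model case of Theorem~\ref{thm:C}. Its proof combines the
integration by parts behind Bogomolov's theorem with a Monge--Amp\`ere equation
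chosen in the manner of Popovici \cite{Pop}.

\begin{lemma}\label{lem:model}
Let $Y$ be a projective manifold of dimension $k$, and let $A$ be a line bundle
with a nonzero section $u$ of $\Omega^r_Y\otimes A^{-1}$, where $0<r<k$. If $P$
and $B$ are nef and $P-B\equiv tA$ for some $t>0$, then
\[
k\,B\cdot P^{k-1}\geq(k-r)P^k .
\]
\end{lemma}

\begin{proof}
Adding a small ample class to both $P$ and $B$, we may choose K\"ahler forms
$\om_0\in c_1(P)$ and $\beta\in c_1(B)$. Let $a$ be a smooth weight on $A$ with
$t\,dd^ca=\om_0-\beta$. Put $s=k-r$ and $T_0=i^{r^2}u\wedge\bar u\,e^{a}$. For
$\ep>0$, the Aubin--Yau theorem gives a K\"ahler form $\om=\om_0+dd^c\vp$ with
\[
\om^k=e^{\vp/t}\,(T_0\wedge\beta^s+\ep\beta^k).
\]
Set $T=e^{\vp/t}T_0$ and $m=T\wedge\beta^s\leq\om^k$. Since $m(Y)\leq P^k$,
compactness of normalized $\om_0$-psh functions bounds $\sup\vp$ from above,
uniformly in $\ep$. Hence $m(Y)\to P^k$ as $\ep\to0$.

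Near a given point, choose a frame of $A$ in which $a+\vp/t$ vanishes to second
order. At that point, $dd^cT-\frac1t(\om-\beta)\wedge T$ is a positive multiple
of $i^{(r+1)^2}du\wedge\overline{du}$. Wedge with
$\sum_{p=0}^{s-1}\om^p\wedge\beta^{s-1-p}$ and integrate. We get
\[
\int_YT\wedge\om^s\leq\int_YT\wedge\beta^s=m(Y).
\]
Put $\tau=\frac1s\tr_\om\beta$. Diagonalizing $\beta$ with respect to $\om$ and
using the arithmetic--geometric mean inequality gives
$T\wedge\beta^s\leq\tau^s\,T\wedge\om^s$. Thus $\int\tau^{-s}dm\leq m(Y)$. By
Jensen's inequality, $\int\tau\,dm\geq m(Y)$. Therefore
$\frac ksB\cdot P^{k-1}=\int\tau\,\om^k\geq m(Y)$, and we let $\ep\to0$.
\end{proof}

The second lemma was conjectured by Chi Li and proved by Trusiani \cite{Tru}.
We include a proof for completeness.

\begin{lemma}\label{lem:fujita}
Let $\alpha$ be a big divisor on a projective log smooth pair $(X,D)$. There are
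log resolutions $\mu_j:X_j\to X$ and decompositions
$\mu_j^*\alpha\sim_\Q\Lambda_j+E_j$, with $\Lambda_j$ ample and $E_j$ effective,
such that
\[
\Lambda_j^n\to\vol(\alpha),\qquad
\Lambda_j^{n-1}\cdot(E_j+K_{X_j/X})\to0 .
\]
\end{lemma}

\begin{proof}
It suffices to find such $\Lambda_j$ nef and big on smooth models. Indeed, the
numbers do not change on higher models, and Kodaira's lemma gives ample
perturbations. Fix $G$ ample with $G-K_X$ ample. By the definition of positive
products and the differentiability of the volume \cite{BFJ}, for small rational
$s>0$ there is a nef Fujita approximation $\Lambda_0$ of $\alpha$ on a smooth
model $X'$ with
\[
(\Lambda_0+sG)^n\geq\vol(\alpha)+ns\langle\alpha^{n-1}\rangle\cdot G-s^2
=\vol(\alpha+sG)-o(s).
\]

Put $\xi=\Lambda_0+sG+sK_{X'/X}$. This divisor is big, and $\xi/s-K_{X'}$ is nef
and big. So $\xi$ has an ample model by \cite{BCHM}. On a higher smooth model
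$X''$ we can thus write $\xi=\Lambda+N$, with $\Lambda$ semiample, $N\geq0$ and
$\Lambda^n=\vol(\xi)$. Moreover, $\Lambda^{n-1}$ vanishes on $N$ and on all
divisors exceptional over $X'$. We have
$(\Lambda_0+sG)^n\leq\Lambda^n\leq\vol(\alpha+sG)$. The Khovanskii--Teissier
inequality then gives
\[
s\,\Lambda^{n-1}\cdot K_{X''/X}=\Lambda^n-\Lambda^{n-1}\cdot(\Lambda_0+sG)
\leq\Lambda^n-(\Lambda_0+sG)^n=o(s).
\]

By the negativity lemma over $X$, the class $\alpha+sG-\Lambda$ is
$\Q$-effective. Fix $c>0$ such that $c\alpha-G$ is $\Q$-effective. Then the
divisors $\Lambda/(1+cs)$ are Fujita approximations of $\alpha$ whose volumes
tend to $\vol(\alpha)$. Finally, $\Lambda_j^{n-1}\cdot E_j\to0$ by the
orthogonality estimate \cite[Thm.~4.1]{BDPP}.
\end{proof}

\subsection{Setting}\label{ss:setting}

Let $(X,D)$ be projective and log smooth, with $D\neq0$ and $0<d_i<1$. Assume
that
\[
K_X+D= P+R,\qquad P\text{ ample},\quad R\geq0 .
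\]
Let $\F\subset\Omega^1_X$ be saturated of rank $r>0$, and let $u$ be the induced
section of $\Omega^r_X\otimes(\det\F)^{-1}$. Let $I$ be any set of indices such
that $u$ pulls back to zero on $D_i$ for $i\in I$. Put $A=c_1(\F)+D_I$.

When $K_X+D$ is pseudoeffective, so is the determinant of every quotient of the
orbifold cotangent sheaf \cite[Thm.~1.3]{CP}. Hence $K_X+D-A$ is pseudoeffective.
Fix a rational number $0<t<1$. The divisor
\[
\alpha=P-t(A-R)=(1-t)P+t(K_X+D-A)
\]
is then big. Fix a smooth weight $\phi$ on $P$ with positive curvature. Each
weight $\psi$ on $\alpha$ gives a globally defined positive $(r,r)$-form
\[
T_\psi=i^{r^2}u\wedge\bar u\,
\exp\Bigl(\ell_R-\ell_{D_I}+\frac{\phi-\psi}t\Bigr).
\]

\subsection{The integrability theorem}

\begin{theorem}\label{thm:int}
In the setting of \S\ref{ss:setting}, there is a psh weight $\psi$ on $\alpha$
with the following property. For every generically finite surjective morphism
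$h:X'\to X$ from a projective manifold and every K\"ahler form $\chi$ on $X'$,
\[
\int_{X'}h^*T_\psi\wedge\chi^{n-r}<+\infty .
\]
\end{theorem}

\begin{proof}
We construct $\psi$ as a limit of potentials of metrics $\om$ on Fujita
approximations of $\alpha$. The corresponding forms $T$ will be bounded with
respect to $\om$, outside sets of small measure.

\medskip\noindent
\textbf{Step 1.} \emph{Reference data.}

\noindent
Let $\psi_0$ be a smooth weight on $\alpha$ and put $\theta=dd^c\psi_0$. Let
$\|s_i\|$ be a smooth norm of the section defining $D_i$. For $0\leq\ep\leq1$,
put
\[
\phi_\ep=\phi+\kappa\sum_i(\|s_i\|^2+\ep)^{1-d_i},\qquad \rho_\ep=dd^c\phi_\ep .
\]
For small $\kappa>0$, all the $\rho_\ep$ dominate a fixed K\"ahler form.
Moreover $\rho_0$ is conic along $D$, that is, locally equivalent to
$\sum|z_i|^{-2d_i}\,i\,dz_i\wedge d\bar z_i$. Fix $0<c<\frac1t-1$, and then
$\delta>0$ such that
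\begin{equation}\label{eq:delta}
-\delta\theta\leq\bigl(\tfrac1t-1-c\bigr)\rho_\ep\qquad\text{for all }\ep .
\end{equation}
The finite measure $\nu=\exp(\phi_0+\ell_R-\ell_D)$ satisfies
$\nu\leq C\rho_0^n$. For $i\in I$, every coefficient of $u$ that does not involve
$dz_i$ is divisible by $z_i$. Therefore
\begin{equation}\label{eq:ubound}
\log|u|^2_{\rho_0}-\ell_{D_I}\quad\text{is locally bounded above on }X .
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{The Monge--Amp\`ere equation.}

\noindent
Apply Lemma~\ref{lem:fujita} to $\alpha$. We work on $X_j$, write
$\Lambda=\Lambda_j$ and $E=E_j$, and omit pull-backs. Let $D'$ be the strict
transform of $D$ plus $d=\max d_i$ times the reduced exceptional divisor. Define
$J$ by $K_{X_j}+D'=K_X+D+J$. The log discrepancies of $(X,D)$ are at least $1-d$,
so
\[
0\leq J\leq 2K_{X_j/X}.
\]
Every component of the pull-back of $D_i$ has coefficient at least $d_i$ in
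$D'$. Hence any metric that is conic along $D'$ dominates a multiple of
$\rho_0$.

For a prime divisor $\Gamma$ on $X_j$, consider the smooth weight
$\ell_{\Gamma,\ep}=\ell_\Gamma+\log(1+\ep/\|s_\Gamma\|^2)$. Extend this
definition linearly, and put $\theta_\Gamma=dd^c\ell_{\Gamma,\ep}$. There is a
K\"ahler form $\om'$ on $X_j$, independent of $\ep$, such that
\[
\theta_R,\ \theta_J,\ \theta_E\ \geq\ -\eta,\qquad
\eta=\sum_\Gamma\frac{\ep}{\|s_\Gamma\|^2+\ep}\,\om' .
\]
The sum runs over the components of $\Xi=\Supp(D'+R+E)$.

For $\ep>0$, let $\lambda$ be the locally bounded psh weight on $\Lambda$ that
solves
\begin{equation}\label{eq:MA}
\om^n=\exp\bigl(\delta\vp+\phi_\ep+\ell_{R,\ep}+\ell_{J,\ep}-\ell_{D'}\bigr),
\qquad \om=dd^c\lambda,\quad \vp=\lambda+\ell_{E,\ep}-\psi_0 .
\end{equation}
By \cite[Thm.~A]{GP}, the current $\om$ is a smooth K\"ahler metric outside $D'$
and is conic along $D'$. The data of \eqref{eq:MA} are monotone in $\ep$. By the
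comparison principle, $\lambda$ lies between the solutions for $\ep=1$ and
$\ep=0$. These are bounded, because the densities are in $L^p$ for some $p>1$
\cite[Thm.~4.1]{EGZ}. So for fixed $j$ the potentials are bounded uniformly in
$\ep$.

By the Chern--Levine--Nirenberg inequality, the integrals
$\int\bigl|\log\|s_\Gamma\|\bigr|\,\om'\wedge\om^{n-1}$ are therefore bounded in
$\ep$. Splitting $X_j$ along $\|s_\Gamma\|^2=\sqrt\ep$, we find that
$\int\eta\wedge\om^{n-1}\to0$ as $\ep\to0$.

Choose an open neighbourhood $V$ of $\Xi$ with $\int_V\om^n\leq1/j$ for all
$\ep$. Then fix $\ep=\ep(j)$ so small that:
\begin{itemize}
\item $\int\eta\wedge\om^{n-1}\leq1/j$;
\item outside $V$, we have $\rho_\ep\geq\frac12\rho_0$, and each of $\phi_\ep$,
$\ell_{R,\ep}$, $\ell_{J,\ep}$, $\ell_{E,\ep}$ is within $1$ of its value at
$\ep=0$.
\end{itemize}
From now on, all constants are independent of $j$. The function
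$\vp_j=\lambda+\ell_E-\psi_0$ descends to a $\theta$-psh function on $X$, and
\begin{equation}\label{eq:meas}
e^{\delta\vp_j}\nu\leq\om^n\ \text{ everywhere},\qquad
\om^n\leq Ce^{\delta\vp_j}\nu\ \text{ outside }V .
\end{equation}

\medskip\noindent
\textbf{Step 3.} \emph{A differential inequality.}

\noindent
Consider the function
\[
f=\log|u|^2_\om-\ell_{D_I}+\ell_{R,\ep}+\tfrac1t(\phi_\ep-\psi_0-\vp).
\]
For each $j$ it is bounded above, by \eqref{eq:ubound}. Outside $D'$,
\eqref{eq:MA} and \eqref{eq:delta} give
\begin{align*}
-\Ric\om&=\rho_\ep+\theta_R+\theta_J+\delta(\om+\theta_E-\theta)\\
&\leq\gamma:=\bigl(\tfrac1t-c\bigr)\rho_\ep+\delta\om+(\theta_R+\eta)
+(\theta_J+\eta)+\delta(\theta_E+\eta).
\end{align*}
Since $\gamma\geq0$, the Bochner formula for holomorphic $r$-forms gives
$\Delta_\om\log|u|_\om^2\geq-\tr_\om\gamma$ where $u\neq0$. Here
$\Delta_\om=\tr_\om dd^c$. The other terms of $f$ contribute the trace of
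$\theta_R+\frac1t(\rho_\ep-\om-\theta_E)$. Thus, outside $D'\cup\{u=0\}$,
\begin{equation}\label{eq:lap}
\Delta_\om f\geq c\tr_\om\rho_\ep-C_1-\tr_\om\zeta,
\end{equation}
where $C_1=n(\delta+\frac1t)$ and
$\zeta=\eta+(\theta_J+\eta)+(\delta+\frac1t)(\theta_E+\eta)\geq0$.
By Lemma~\ref{lem:fujita},
\begin{equation}\label{eq:err}
\int\zeta\wedge\om^{n-1}
=\bigl(J+(\delta+\tfrac1t)E\bigr)\cdot\Lambda^{n-1}+O(1/j)\longrightarrow0 .
\end{equation}

\medskip\noindent
\textbf{Step 4.} \emph{The function $f$ is uniformly bounded above outside a
small set.}

\noindent
Take a point outside $V$ at which $c\tr_\om\rho_\ep\leq C_1+1$. There
$\om\geq C^{-1}\rho_0$, so $|u|_\om\leq C|u|_{\rho_0}$. Also
$\om^n\geq C^{-1}\nu$, so \eqref{eq:meas} gives $\vp\geq\vp_j\geq-C$. By
\eqref{eq:ubound}, we get $f\leq C_2$ at this point. In other words,
\begin{equation}\label{eq:large}
c\tr_\om\rho_\ep-C_1\geq1\qquad\text{on }\{f>C_2\}\setminus V .
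\end{equation}

Let $F$ be a smooth convex function with $F=0$ on $(-\infty,C_2]$ and $F'=1$ on
$[C_2+1,\infty)$. Then $F(f)$ is bounded, is smooth outside $D'$, and satisfies
$\Delta_\om F(f)\geq F'(f)\Delta_\om f$. There are cut-off functions $\xi_p$,
vanishing near $D'$ and tending to $1$ outside $D'$, such that
$\int|dd^c\xi_p\wedge\om^{n-1}|\to0$ \cite[\S9]{CGP}. Hence
$\int\xi_p\,\Delta_\om F(f)\,\om^n\to0$. The right-hand side of \eqref{eq:lap} is
integrable, so we obtain
\[
\int F'(f)\,(c\tr_\om\rho_\ep-C_1)\,\om^n\leq n\int\zeta\wedge\om^{n-1}.
\]
Put $V_j=V\cup\{f>C_2+1\}$. By \eqref{eq:large} and \eqref{eq:err},
\begin{equation}\label{eq:small}
\int_{V_j}\om^n\leq\frac{C_1+1}j+n\int\zeta\wedge\om^{n-1}\longrightarrow0 .
\end{equation}

\medskip\noindent
\textbf{Step 5.} \emph{Passage to the limit.}

\noindent
We have $\Lambda_j^n\to\vol(\alpha)>0$. So by \eqref{eq:meas}, the integrals
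$\int e^{\delta\vp_j}\nu$ stay between two positive constants for large $j$. By
compactness of normalized $\theta$-psh functions, $\sup\vp_j$ is bounded, and a
subsequence converges almost everywhere to a $\theta$-psh function
$\vp_\infty$. By \eqref{eq:meas} and \eqref{eq:small}, we may also assume that
$\mathbf 1_{V_j}e^{\delta\vp_j}\to0$ almost everywhere. Thus almost every point
of $X$ lies outside $V_j$ for all large $j$.

Put $\psi=\psi_0+\vp_\infty$, and fix an ample divisor $G$ with $G-\alpha$ ample.
Outside $V_j$, the $\om$-norm of $T_{\psi_0+\vp_j}$ is at most $Ce^f$, hence
uniformly bounded. Computing on a model that dominates both $X'$ and $X_j$, we
get
\[
\int_{h^{-1}(X\setminus V_j)}h^*T_{\psi_0+\vp_j}\wedge\chi^{n-r}
\leq C\,\Lambda_j^r\cdot\{\chi\}^{n-r}\leq C\,G^r\cdot\{\chi\}^{n-r}.
\]
The last inequality holds because $G$ and $\Lambda_j$ are nef and $G-\Lambda_j$
is $\Q$-effective. Fatou's lemma finishes the proof.
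\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

We first reduce to the setting of \S\ref{ss:setting}. Let $G$ be ample, and
replace $M$ by $M+2\ep G$ and $P$ by $P+\ep G$. Then $M$ and $P$ are ample and
$L-P$ is big. Next, for $0<\ep'\ll\ep$, replace $D$ by $(1-\ep')D$ and $M$ by
$M+\ep'D$. Finally, write $M\sim_\Q\frac1mH$ with $m\geq2$ and $H$ a general very
ample divisor, and add $\frac1mH$ to $D$. We keep the set $I$ unchanged. After
changing $P$ in its $\Q$-linear equivalence class, we are in the setting of
\S\ref{ss:setting}.

These operations change $L-c_1(\F)-D_I$ by $2\ep G+\ep'D_I$. So the original
class is pseudoeffective. The map $P_\sigma$ is continuous on the big cone, and
also along ample directions at its boundary \cite[Ch.~III]{Nak}. It therefore
suffices to prove the inequality in the setting of \S\ref{ss:setting}, for
$B=P_\sigma(K_X+D-A)$. The cases $r=0$ and $r\geq k$ are clear, so let $0<r<k$.

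Let $\psi$ be given by Theorem~\ref{thm:int}. We use two standard facts on
multiplier ideals \cite{Dem}. First, there is an ample $G$ such that
$\cO_X(m\alpha+G)\otimes\mathcal J(m\psi)$ is globally generated for all
sufficiently divisible $m$. Second, if $f_1,\dots,f_p$ are local generators of
$\mathcal J(m\psi)$, then $m\psi\leq\log\sum|f_i|^2+O(1)$.

Choose $h:X'\to X$ as in Theorem~\ref{thm:int} such that
$\mathcal J(m\psi)\cdot\cO_{X'}=\cO_{X'}(-m\Gamma)$, and such that $\Gamma/t$,
$h^*R$ and $h^*D_I$ are integral divisors. A log resolution followed by a
Kawamata cover has these properties. Put
\[
A'=h^*(A-R)+\tfrac1t\Gamma,\qquad B'=h^*\bigl(\alpha+\tfrac1mG\bigr)-\Gamma,
\qquad P'=h^*\bigl(P+\tfrac1mG\bigr).
\]
Then $B'$ and $P'$ are nef, and $P'-B'=tA'$. We view $h^*u$ as a meromorphic
section of $\Omega^r_{X'}(-A')$. Locally $h^*\psi\leq\ell_\Gamma+O(1)$, so
Theorem~\ref{thm:int} shows that this section is square integrable. Hence it is
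holomorphic.

Its restriction to a general $k$-dimensional complete intersection of very ample
divisors is nonzero. By Lemma~\ref{lem:model} and continuity,
\[
\bigl(k\,B'\cdot P'^{\,k-1}-(k-r)P'^{\,k}\bigr)\cdot h^*H_1\cdots h^*H_{n-k}\geq0 .
\]
The divisor $h_*B'/\deg h$ is movable, and is obtained from $\alpha+G/m$ by
subtracting an effective divisor. So it is at most $P_\sigma(\alpha+G/m)$. We
conclude by letting $m\to\infty$ and then $t\to1$. \qed

\section{Orbifold Miyaoka--Yau inequality for non-minimal pairs}\label{s:MY}

\subsection{Proof of Theorem~\ref{thm:B}}
\mbox{}

\medskip\noindent
\textbf{Step 1.} \emph{Reduction to ample divisors.}

\noindent
Let $G$ be ample. Replace $M$, $P$ and $H_i$ by $M+2\ep G$, $P+\ep G$ and
$H_i+\ep G$. Since $N_\sigma(L+2\ep G)$ increases to $N_\sigma(L)$ as $\ep\to0$,
both sides of \eqref{eq:main} are continuous at $\ep=0$. So we may assume that
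$P$ and the $H_i$ are ample, that $M$ is a polarization, and that $L=P+R$ with
$R\geq0$. From now on we use the pairing attached to $\Theta$.

\medskip\noindent
\textbf{Step 2.} \emph{The Zariski decomposition along $\Theta$.}

\noindent
We use Bauer's construction \cite{Bau}. Let $a$ be $\Theta$-nef and $\Gamma$
effective. The real divisors $0\leq b\leq\Gamma$ for which $a+b$ is $\Theta$-nef
form a compact set that is stable under maxima. So there is a largest one. By
maximality, $a+b$ is orthogonal to every component of $\Gamma-b$.

Apply this to $a=P$ and $\Gamma=R$, and put $Z=P+b$ and $N=R-b$. Then
\[
L=Z+N,\qquad Z\geq P,\qquad Z^2\geq P^2>0,
\]
and $Z$ is orthogonal to the components of $N$. By the Hodge index theorem, a
nonzero effective divisor orthogonal to $Z$ has negative square. Separating
positive and negative parts, we see that the components of $N$ have a negative
definite intersection matrix. In particular $N$ is rational, and $Z$ is a
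polarization.

We claim that $Z^2=v$. We have $N_\sigma(L)\leq R$, and $L-N_\sigma(L)$ is
$\Theta$-nef. Hence $N\leq N_\sigma(L)$, and so $Z^2\leq v$. Conversely, if
$0\leq\Gamma\leq N_\sigma(L)$, then $0\leq(L-\Gamma)\cdot Z\leq Z^2$. The Hodge
index theorem gives $(L-\Gamma)^2\leq Z^2$.

\medskip\noindent
\textbf{Step 3.} \emph{Degrees of subsheaves.}

\noindent
Put $\beta=N/n$. Choose the cover of \S\ref{ss:cover} so that $\beta$ pulls back
to an integral divisor on $W$. This is achieved by adjoining roots of local
equations.

Let $\F\subset\E$ be an invariant saturated subsheaf of rank $r$. Apply
Theorem~\ref{thm:C} to $(\wt X,\wt D)$, $\wt M$ and $\pi^*P$, which is allowed by
assumption $(i)$. Pushing forward and using \eqref{eq:c1}, we find that
$L-g_*c_1(\F)/\deg g$ is the sum of an effective divisor and a $\Theta$-nef
pseudoeffective divisor $B$ with $B\cdot P\geq(1-\frac rk)_+P^2$. In particular,
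\begin{equation}\label{eq:psef}
(L-c_1(\F))\cdot w\geq0\qquad\text{for every $\Theta$-nef real divisor $w$ on }X.
\end{equation}
Since $Z\geq P$, we also have $(L-c_1(\F))\cdot Z\geq B\cdot Z\geq B\cdot P$.
That is,
\begin{equation}\label{eq:deg}
\deg_Z\F\leq Z^2-\bigl(1-\tfrac rk\bigr)_+P^2 .
\end{equation}

\medskip\noindent
\textbf{Step 4.} \emph{The positive slopes.}

\noindent
Let $\E'=\E(-\beta)\subset\Omega^1_W(\log\Sigma)$. Since $c_1(\E)=L-M$ and
$L\cdot N=N^2$, we have
\begin{equation}\label{eq:twist}
q(\E')=q(\E)-\tfrac1nN^2+2M\cdot\beta .
\end{equation}
The twist does not change $Z$-degrees, and the Harder--Narasimhan filtration of
$\E'$ with respect to $Z$ is invariant. By \eqref{eq:deg},
Proposition~\ref{prop:pos} applies with $x=\min\{P^2/Z^2,\frac k{k+1}\}$. It gives
\begin{equation}\label{eq:plus}
q(\F^+)\leq\frac1{k+1}
\Bigl(v+\frac{k-2}{3v}\bigl(v-\tfrac{k+1}kP^2\bigr)_+^2\Bigr).
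\end{equation}

\medskip\noindent
\textbf{Step 5.} \emph{The remaining slopes.}

\begin{claim}\label{claim}
$q(\E'/\F^+)\leq M^2+2M\cdot\beta$.
\end{claim}

Using only the polarization $Z$ would give the bound $(M\cdot Z)^2/Z^2$, which is
too weak in general. We therefore change the polarization.

\begin{proof}[Proof of Claim~\ref{claim}]
Define $\T$ by $\T(\beta)=(\E'/\F^+)^*$. We may assume that $\T\neq0$, and it
suffices to bound $q(\T(\beta))$. Note that $\mu_{\min,Z}(\T(\beta))\geq0$. If
$\G\subset\T$ is invariant and saturated, its annihilator in $\E$ has first Chern
class $L-M+c_1(\G)$. So \eqref{eq:psef} gives
\begin{equation}\label{eq:T}
c_1(\G)\cdot w\leq M\cdot w\qquad
\text{for every $\Theta$-nef real divisor $w$ on }X .
\end{equation}

\emph{A family of test divisors.} For $0\leq\lambda\leq1$, let $b_\lambda$ be the
largest divisor with $0\leq b_\lambda\leq2\beta$ such that
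$w_\lambda=\lambda M+b_\lambda$ is $\Theta$-nef. The function
$\lambda\mapsto b_\lambda$ is concave and nondecreasing. It tends to $b_0=0$ at
$0$, because the support of $\beta$ is negative definite. Hence it is continuous.

For $\lambda\geq\lambda'$, the difference $w_\lambda-w_{\lambda'}$ is
$\Theta$-nef. Indeed, it could be negative only on a component of
$b_\lambda-b_{\lambda'}$, and $w_{\lambda'}$ is orthogonal to such a component.

Since $w_\lambda\cdot(2\beta-b_\lambda)=0$, we have
$w_\lambda^2-4w_\lambda\cdot\beta=\lambda^2M^2-b_\lambda^2\geq0$. For any divisor
$\eta$ it follows that
\begin{equation}\label{eq:square}
(\eta+\beta)^2-\eta\cdot w_\lambda
=\bigl(\eta+\beta-\tfrac12w_\lambda\bigr)^2
-\tfrac14\bigl(\lambda^2M^2-b_\lambda^2\bigr).
\end{equation}

\emph{The new polarization.} Let $\gamma$ be the divisor supported on
$\Supp(2\beta-b_1)$ such that $\alpha=M+\gamma$ is orthogonal to all components
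of $2\beta-b_1$. By negative definiteness, $\gamma$ is rational and effective. So
$\alpha$ is a polarization, with $\alpha^2=M\cdot\alpha=M^2-\gamma^2$. The divisor
$b_1-\gamma=w_1-\alpha$ is orthogonal to $\gamma$, so
$b_1^2=\gamma^2+(b_1-\gamma)^2\leq\gamma^2$. Hence
\begin{equation}\label{eq:alpha}
\alpha^2\leq M^2-b_1^2 .
\end{equation}

Let $0=\G_0\subset\dots\subset\G_m$ be the part of the $\alpha$-Harder--Narasimhan
filtration of $\T$ on which the slopes of $\T(\beta)$ are positive. By
Lemma~\ref{lem:two} for $\alpha$ and $Z$, we have $q((\T/\G_m)(\beta))\leq0$.
Write $c_1(\G_i/\G_{i-1})=r_i\eta_i$, where $r_i$ is the rank. Then
Lemma~\ref{lem:BG} gives
\[
q(\T(\beta))\leq\sum_{i=1}^m r_i(\eta_i+\beta)^2 .
\]
The function $\lambda\mapsto w_\lambda\cdot\alpha$ is continuous, is strictly
increasing and vanishes at $0$. So we can define
$1\geq\lambda_1\geq\dots\geq\lambda_m>\lambda_{m+1}=0$ by
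\[
w_{\lambda_i}\cdot\alpha
=\min\{2(\eta_i+\beta)\cdot\alpha,\ w_1\cdot\alpha\}\qquad(1\leq i\leq m).
\]

We check that $(\eta_i+\beta)^2\leq\eta_i\cdot w_{\lambda_i}$. Put
$\xi=\eta_i+\beta-\frac12w_{\lambda_i}$. If $\xi\cdot\alpha=0$, then $\xi^2\leq0$,
and \eqref{eq:square} concludes. Otherwise $\lambda_i=1$. By \eqref{eq:T} we have
$\eta_i\cdot\alpha\leq\eta_1\cdot\alpha\leq M\cdot\alpha$, and therefore
\[
0<\xi\cdot\alpha=\eta_i\cdot\alpha-\tfrac12M\cdot\alpha\leq\tfrac12\alpha^2 .
\]
Thus $\xi^2\leq\frac14\alpha^2$ by the Hodge index theorem, and we conclude by
\eqref{eq:square} and \eqref{eq:alpha}.

Finally, summation by parts and \eqref{eq:T} give
\[
q(\T(\beta))\leq\sum_{i=1}^m c_1(\G_i)\cdot(w_{\lambda_i}-w_{\lambda_{i+1}})
\leq M\cdot w_{\lambda_1}\leq M^2+2M\cdot\beta .\qedhere
\]
\end{proof}

\noindent
\textbf{Step 6.} \emph{The Miyaoka--Yau inequality.}

\noindent
Write $c_2=c_2(X,D+M)\cdot\Theta$. By definition, $L^2-2c_2=q(\E)-M^2$. So
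\eqref{eq:twist} and Claim~\ref{claim} give
\[
L^2-2c_2\leq q(\F^+)+\tfrac1nN^2 .
\]
We have $2(k+1)c_2-kL^2=L^2-(k+1)(L^2-2c_2)$ and $N^2=L^2-v$. Inserting
\eqref{eq:plus} yields \eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:A}}

Here the polarization lives on a higher model, so we adapt the previous
argument. Let $G$ be ample, and put $M=\ep G$ and $L_\ep=L+M$. The divisor
$L_\ep$ is big and is $\Q$-linearly equivalent to the adjoint divisor of a klt
pair. By \cite{BCHM}, there is a log resolution $\mu:X'\to X$ of $(X,D)$ with
$\mu^*L_\ep=P+N$, where $P$ is semiample and $N\geq0$. The class $P^{n-1}$
vanishes on $N$ and on every $\mu$-exceptional divisor. Moreover
$\mu_*(P^p)=\langle L_\ep^p\rangle$ for all $p$.

Choose the cover $W$ of \S\ref{ss:cover} for $(X,D)$ so that it dominates $X'$
and $\beta=N/n$ becomes integral. As $(X,D)$ is log smooth, $\E$ is locally free
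and its Chern classes are pulled back from those of $(X,D)$. We use the pairing
attached to the nef product $\Theta=P^{n-2}$ on $W$, to which
Section~\ref{s:bog} applies verbatim, and the polarization $Z=P$. Then
\[
Z^2=\vol(L_\ep),\qquad N^2=L_\ep^2-Z^2\leq0,\qquad M\cdot Z\leq Z^2 .
\]
The last inequality holds because $L$ is pseudoeffective.

Apply Theorem~\ref{thm:C} on $X'$ with $k=n$, the boundary being the strict
transform of $D$ plus the reduced exceptional divisor. Exceptional divisors have
$Z$-degree zero. So \eqref{eq:c1} gives $\deg_Z\F\leq\frac rnZ^2$ for every
invariant $\F\subset\E$ of rank $r$. Proposition~\ref{prop:pos}, applied to
$\E'=\E(-\beta)$ with $k=n$ and $x=\frac n{n+1}$, yields $q(\F^+)\leq Z^2/(n+1)$.

The quotient $\E'/\F^+$ has nonpositive slopes, and its degree is at least
$-M\cdot Z$. By Lemma~\ref{lem:BG} for its graded pieces,
\[
q(\E'/\F^+)\leq (M\cdot Z)^2/Z^2\leq M\cdot Z=O(\ep).
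\]
Since $M\cdot\beta\geq0$, formula \eqref{eq:twist} now gives
\[
q(\E)\leq\frac{Z^2}{n+1}+\frac{N^2}n+O(\ep).
\]
As $\ep\to0$, we have $\langle L_\ep^{n-2}\rangle\to\langle L^{n-2}\rangle$. Hence
$Z^2\to\vol(L)$, and $-N^2$ tends to
$\vol(L)-L^2\cdot\langle L^{n-2}\rangle$, which is therefore nonnegative. The
theorem follows from the identity
$2(n+1)c_2-nc_1^2=c_1^2-(n+1)(c_1^2-2c_2)$. \qed

\subsection{About the correction terms}\label{ss:sharp}

We return to the usual notation for intersection numbers. Ball quotients are
smooth and compact.

\begin{example}[The minimal case]
Let $X$ be the product of a $k$-dimensional ball quotient and an abelian variety
$A$. Take $P=K_X$, and let the $H_i$ be pulled back from ample divisors on $A$.
Then \eqref{eq:main} is an equality and $L^2\cdot\Theta>0$.

Now replace the ball quotient by the product of $\mathbb P^1$ and $k-1$ curves of
genus two. Take $M=-K_{\mathbb P^1}$ and $P=L$. Then $L^2\cdot\Theta=0$ and
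$c_2(X)\cdot\Theta=-L\cdot M\cdot\Theta<0$. So the coefficient of $L\cdot M$ in
the definition of $c_2(X,D+M)$ cannot be decreased.
\end{example}

\begin{example}[The first term]\label{ex:first}
Let $\pi:X\to X_0$ be the blow-up of a point of a projective manifold. Let $D=E$
be the exceptional divisor and $M=0$. Then
\[
\Omega^1_X(\log E)=\pi^*\Omega^1_{X_0}\otimes\cO_X(E),\qquad L=\pi^*K_{X_0}+nE .
\]
Suppose that $X_0$ is abelian. Take $k=2$, $P=0$ and $\Theta=H^{n-2}$ with $H$
ample. Then $v=0$, and both sides of \eqref{eq:main} equal
$n(n-3)E^2\cdot H^{n-2}$. This is negative for $n\geq4$.

Suppose instead that $X_0$ is a ball quotient. Take $k=n$ and
$P=\pi^*K_{X_0}-sE$ with $s>0$ small. Then $v=K_{X_0}^n$, the second correction
term vanishes, and both sides equal $-nE^2\cdot\Theta=ns^{n-2}$.
\end{example}

\begin{example}[The second term]
Let $X=S\times C\times A$. Here $S$ is a ball quotient surface, $C$ is a product
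of $k-2$ curves of genus two, and $A$ is abelian of dimension $n-k$. Take
$P=K_C$, and let the $H_i$ come from ample divisors on $A$. Then $\Theta$ is a
positive multiple of the class of $S$. We have $P^2\cdot\Theta=0$ and
$v=L^2\cdot\Theta>0$. Both sides of \eqref{eq:main} equal $-\frac{k-2}3v$.
\end{example}

The last example shows that the second term is needed even when $P$ is the whole
positive part of $L$.

\begin{example}[A threefold of numerical dimension zero]\label{ex:three}
Let $S$ be the quintic del Pezzo surface. Its ten lines $C_i$ form an snc divisor
with $15$ nodes, and $\sum C_i\sim-2K_S$. For the classical ball quotient pair
$(S,D_S)$ of Hirzebruch, where $D_S=\frac45\sum C_i$, we have
\[
K_S+D_S\sim_\Q\tfrac3{10}\sum C_i,\qquad c_1^2(S,D_S)=\tfrac95,\qquad
c_2(S,D_S)=7-16+15\cdot\tfrac{16}{25}=\tfrac35 .
\]
Let $Y$ be the blow-up of $S\times\mathbb P^1$ at the $15$ nodes in
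$S\times\{0\}$. Let $D_Y$ be the strict transform of
$D_S\times\mathbb P^1+S\times\{0,\infty\}$. The pair $(Y,D_Y)$ is log smooth.
Each exceptional divisor has discrepancy $-\frac35$. So $L_Y=K_Y+D_Y$ is
$\Q$-linearly equivalent to the strict transform of
$\frac3{10}\sum C_i\times\mathbb P^1$.

We claim that $L_Y$ has numerical dimension zero. Fix a divisor $G$ on $Y$. A
section of $mL_Y+G$ is a polynomial of bounded degree in the coordinate of
$\mathbb P^1$. Its coefficients are sections on $S$ that vanish to order at least
$\frac35m-O(1)$ at the nodes. On the blow-up of $S$ at the nodes, they are
sections of $\frac{3m}{10}\sum C_i'$ plus a fixed divisor. The strict transforms
$C_i'$ are disjoint $(-4)$-curves. Hence $h^0(mL_Y+G)$ is bounded, which means
that $P_\sigma(L_Y)\equiv0$ \cite[Ch.~V]{Nak}.

Let $H_Y$ be the class of a general fibre $S$ of $Y\to\mathbb P^1$. Then
\begin{equation}\label{eq:neg}
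\bigl(2(k+1)c_2(Y,D_Y)-kL_Y^2\bigr)\cdot H_Y=-\tfrac35(k-2).
\end{equation}
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The case $k=n$ is Theorem~\ref{thm:A}. For $n=3$ and $k=2$, both correction terms
in Theorem~\ref{thm:B} vanish. For $k=2$ and $n\geq4$, Example~\ref{ex:first} is a
counterexample.

Let $2<k<n$. Take $X=Y\times C\times A$, where $Y$ is as in
Example~\ref{ex:three}, $C$ is a product of $k-2$ curves of genus two, and $A$ is
abelian of dimension $n-k-1$. Let $D$ be the pull-back of $D_Y$. The positive
part of $L=L_Y+K_C$ is the nef class $K_C$, so
$\langle L^{k-2}\rangle=K_C^{k-2}$. Let $H_A$ be ample on $A$. Then
$K_C^{k-2}(H_Y+H_A)^{n-k}$ is a positive multiple of the class of $S$. By
\eqref{eq:neg}, the inequality fails for the nef class $H_Y+H_A$, hence for all
ample classes close to it.

Finally, take $k=3$ in \eqref{eq:neg}. This shows that $(Y,D_Y)$ violates
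\eqref{eq:GT}, with $\nu=0$, for ample $H$ close to $H_Y$.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Bau09]{Bau} T.~Bauer, \emph{A simple proof for the existence of Zariski
decompositions on surfaces}, J. Algebraic Geom. 18 (2009).

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. 23 (2010).

\bibitem[BZ16]{BZ} C.~Birkar, D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations
and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES 123 (2016).

\bibitem[BDPP13]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell,
\emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of
negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[BFJ09]{BFJ} S.~Boucksom, C.~Favre, M.~Jonsson, \emph{Differentiability
of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

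\bibitem[CGP13]{CGP} F.~Campana, H.~Guenancia, M.~P\u aun, \emph{Metrics with
cone singularities along normal crossing divisors and holomorphic tensor fields},
Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[CP19]{CP} F.~Campana, M.~P\u aun, \emph{Foliations with positive slopes
and birational stability of orbifold cotangent bundles},
Publ. Math. IH\'ES 129 (2019).

\bibitem[CGG24]{CGG} B.~Claudon, P.~Graf, H.~Guenancia, \emph{Equality in the
Miyaoka--Yau inequality and uniformization of non-positively curved klt pairs},
C. R. Math. 362 (2024).

\bibitem[Dem12]{Dem} J.-P.~Demailly, \emph{Analytic methods in algebraic
geometry}, International Press, 2012.

\bibitem[Eno88]{Eno} I.~Enoki, \emph{Stability and negativity for tangent sheaves
of minimal K\"ahler spaces}, Lecture Notes in Math. 1339, Springer, 1988.

\bibitem[EGZ09]{EGZ} P.~Eyssidieux, V.~Guedj, A.~Zeriahi, \emph{Singular
K\"ahler--Einstein metrics}, J. Amer. Math. Soc. 22 (2009).

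\bibitem[GKKP11]{GKKP} D.~Greb, S.~Kebekus, S.~Kov\'acs, T.~Peternell,
\emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011).

\bibitem[GKPT19]{GKPT} D.~Greb, S.~Kebekus, T.~Peternell, B.~Taji, \emph{The
Miyaoka--Yau inequality and uniformisation of canonical models},
Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem[GP16]{GP} H.~Guenancia, M.~P\u aun, \emph{Conic singularities metrics
with prescribed Ricci curvature: general cone angles along normal crossing
divisors}, J. Differential Geom. 103 (2016).

\bibitem[GT22]{GT} H.~Guenancia, B.~Taji, \emph{Orbifold stability and
Miyaoka--Yau inequality for minimal pairs}, Geom. Topol. 26 (2022);
arXiv:1611.05981.

\bibitem[IJZ25]{IJZ25} M.~Iwai, S.~Jinnouchi, S.~Zhang, \emph{The Miyaoka--Yau
inequality for singular varieties with big canonical or anticanonical divisors},
arXiv:2507.08522.

\bibitem[IJZ26]{IJZ26} M.~Iwai, S.~Jinnouchi, S.~Zhang, \emph{Semipositivity of
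the orbifold second Chern class in Fujiki's class}, arXiv:2607.18699.

\bibitem[Lan02]{Lan02} A.~Langer, \emph{A note on Bogomolov's instability and
Higgs sheaves}, in Algebraic Geometry, de Gruyter, 2002.

\bibitem[Lan03]{Lan03} A.~Langer, \emph{Logarithmic orbifold Euler numbers of
surfaces with applications}, Proc. London Math. Soc. 86 (2003).

\bibitem[Lan04]{Lan04} A.~Langer, \emph{Semistable sheaves in positive
characteristic}, Ann. of Math. 159 (2004).

\bibitem[Lan15]{Lan15} A.~Langer, \emph{Bogomolov's inequality for Higgs sheaves
in positive characteristic}, Invent. Math. 199 (2015).

\bibitem[LM97]{LM} S.~Lu, Y.~Miyaoka, \emph{Bounding codimension-one subvarieties
and a general inequality between Chern numbers}, Amer. J. Math. 119 (1997).

\bibitem[Miy84]{Miy84} Y.~Miyaoka, \emph{The maximal number of quotient
singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984).

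\bibitem[Miy87]{Miy87} Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension
of a minimal variety}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[Moc06]{Moc} T.~Mochizuki, \emph{Kobayashi--Hitchin correspondence for
tame harmonic bundles and an application}, Ast\'erisque 309 (2006).

\bibitem[M\"ul26]{Mul} N.~M\"uller, \emph{Inequalities of Miyaoka--Yau type \&
uniformisation of varieties of intermediate Kodaira dimension}, arXiv:2601.15138.

\bibitem[Ou23]{Ou} W.~Ou, \emph{On generic nefness of tangent sheaves},
Math. Z. 304 (2023).

\bibitem[Pop16]{Pop} D.~Popovici, \emph{Sufficient bigness criterion for
differences of two nef classes}, Math. Ann. 364 (2016).

\bibitem[RT16]{RT} E.~Rousseau, B.~Taji, \emph{Orbifold Chern classes
inequalities and applications}, arXiv:1611.06420.

\bibitem[Sim88]{Sim} C.~Simpson, \emph{Constructing variations of Hodge structure
using Yang--Mills theory and applications to uniformization},
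J. Amer. Math. Soc. 1 (1988).

\bibitem[Tru26]{Tru} A.~Trusiani, \emph{A solution to the Yau--Tian--Donaldson
conjecture through special Fujita approximations}, arXiv:2605.30063.

\bibitem[Yau77]{Yau77} S.-T.~Yau, \emph{Calabi's conjecture and some new results
in algebraic geometry}, Proc. Nat. Acad. Sci. USA 74 (1977).

\bibitem[ZZZ25]{ZZZ} C.~Zhang, S.~Zhang, X.~Zhang, \emph{The Miyaoka--Yau
inequality for minimal K\"ahler klt spaces}, arXiv:2503.13365.

\end{thebibliography}

\end{document}
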